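\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}

\begin{document}

\title[Ricci flow on conical surfaces]{A short proof of existence and regularity for the Ricci flow on conical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hao Yin's theorems on the angle-preserving Ricci flow on a closed surface with arbitrary cone angles: the normalized flow exists for all time, the time derivatives of the conformal factor are bounded at positive times, and the conformal factor has an expansion without logarithms at each cone point. The proof needs no linear parabolic theory on cones. It rests on a maximum principle and an energy inequality, both used on a smooth closed surface. It also removes the hypothesis on the curvature of the initial metric.
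\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Ricci flow that keeps the cone points of a surface and their angles. Let $S$ be a closed connected Riemann surface with finitely many marked points $p_i$, carrying weights $\beta_i>-1$, and put $S^*=S\setminus\set{p_i}$. We fix a smooth conformal metric $\tilde g$ on $S^*$ such that
\[
\tilde g=\abs{z}^{2\beta_i}\abs{dz}^2
\]
in a holomorphic coordinate centered at $p_i$. As $\tilde g$ is incomplete, a Ricci flow on $S^*$ is not determined by its initial metric. There are flows that round off the cone points \cite{Ramos,FR} and flows that become complete at once \cite{Topping}. The angle-preserving flow is $e^{2u(t)}\tilde g$, where $u$ is bounded and solves
\begin{equation}\label{eqn:rf}
\partial_t u=e^{-2u}(\tilde\triangle u-\tilde K)+\frac r2\qquad\text{on } S^*.
\end{equation}
Here $r$ is a fixed constant, and a tilde marks the quantities of $\tilde g$. The Gauss curvature $\tilde K$ vanishes near the cone points, and the Gauss--Bonnet formula gives $\int_S\tilde K\,d\tilde V=2\pi\chi$ with $\chi=\chi(S)+\sum\beta_i$.

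Yin introduced this flow in \cite{Yin10,Yin13}. For angles below $2\pi$, Mazzeo, Rubinstein and Sesum \cite{MRS} obtained long time existence and an asymptotic expansion by microlocal methods. The same range of angles is covered by the theory of the conical K\"ahler--Ricci flow \cite{CW15,CW14,Wang,LZ}, and the limit of the flow is studied in \cite{MRS,PSSW}. For arbitrary angles, existence and regularity were established by Yin in \cite{Yin16}, which also repairs gaps in \cite{Yin10,Yin13}. That is the only earlier proof we know in this generality. Our purpose is to prove its three main theorems by a much shorter argument.

We begin with existence. The spaces $\mathcal W^{2,\alpha}$ and $\mathcal V^{2,\alpha,I}$ are those of \cite{Yin16} and are recalled in Section \ref{sub:spaces}. They combine a scale invariant H\"older norm with finite energy. Given a bounded function $u_0$, let $A$ solve
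\begin{equation}\label{eqn:area}
A'=rA-4\pi\chi,\qquad A(0)=\int_S e^{2u_0}\,d\tilde V,
\end{equation}
and let $T_*$ be the first positive zero of $A$, with $T_*=\infty$ if there is none.

\begin{thm}\label{thm:main1}
For every $u_0\in\mathcal W^{2,\alpha}$, equation \eqref{eqn:rf} has a unique solution with $u(0)=u_0$ that belongs to $\mathcal V^{2,\alpha,[0,T]}$ for all $T<T_*$. For fixed $\tilde g$ and $r$, the time $T_*$ has a positive lower bound depending only on $\sup\abs{u_0}$. If $r/2=2\pi\chi/A(0)$, then $T_*=\infty$.
\end{thm}

Theorem 1.1 of \cite{Yin16} assumes in addition that $\tilde\triangle u_0\in\mathcal W^{2,\alpha}$. In that case $2\pi\chi/A(0)$ is the average Gauss curvature of $e^{2u_0}\tilde g$, by Lemma \ref{lem:green}. So the statement above contains Yin's, and by uniqueness the two solutions agree.

The next two statements are Theorems 1.2 and 1.3 of \cite{Yin16}, for our larger class of initial data.

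\begin{thm}\label{thm:main2}
The solution of Theorem \ref{thm:main1} satisfies $\partial_t^ku\in\mathcal V^{2,\alpha,[\delta,T]}$ whenever $k\geq1$ and $0<\delta<T<T_*$. In particular, these derivatives are bounded on $S^*\times[\delta,T]$.
\end{thm}

Near a cone point of weight $\beta$, put $\gamma=\beta+1$, $\rho=\abs z^\gamma/\gamma$ and $\theta=\arg z$, so that $\tilde g=d\rho^2+\gamma^2\rho^2d\theta^2$. Let $\mathcal T$ consist of the functions
\[
\rho^{2j+k/\gamma}\cos l\theta,\quad \rho^{2j+k/\gamma}\sin l\theta,\qquad j,\ k,\ l,\ \tfrac{k-l}2\in\set{0,1,2,\dots},
\]
and let $\mathcal T^q$ be the finite subset where $2j+k/\gamma<q$.

\begin{thm}\label{thm:main3}
Let $u$ be the solution of Theorem \ref{thm:main1}, and let $0<t<T_*$ and $q>0$. Near each cone point there are real numbers $a_v$ such that
\[
u(t)=\sum_{v\in\mathcal T^q}a_vv+R,\qquad
\abs{(\rho\partial_\rho)^{k_1}\partial_\theta^{k_2}R}\leq C(k_1,k_2)\rho^q\quad\text{for all }k_1,k_2\geq0.
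\]
\end{thm}

The proof in \cite{Yin16} works on the singular surface. It builds an existence and smoothing theory for linear equations there, solves \eqref{eqn:rf} for a short time by iteration, and continues the solution by means of a curvature bound found by blow-up. Higher time derivatives are constructed as solutions of linear problems and are then identified with the derivatives of $u$.

We avoid all these steps. In the coordinate $\rho e^{i\theta}$, the metric $\tilde g$ is uniformly equivalent to a smooth metric. We replace $\tilde g$ in \eqref{eqn:rf} by smooth metrics with the same property, and we leave the function $\tilde K$ unchanged. The resulting equations are not Ricci flows, and the new metrics need not be conformal to $\tilde g$. This does no harm, because our estimates depend on the metric only through the constant of equivalence. The maximum principle bounds $u$. An energy inequality applied to $u$ then gives Theorem \ref{thm:main1}, with no curvature estimate. The same inequality applied to $(t-\tau)\partial_t^ku$ gives Theorem \ref{thm:main2}. On a smooth closed surface these computations need no justification.

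The ingredients have precedents. Smooth approximations of conical flows, by K\"ahler metrics and for angles below $2\pi$, are used by Wang \cite{Wang} and by Liu and Zhang \cite{LZ}. The boundedness of the coefficients of a cone metric in the coordinate $\rho e^{i\theta}$ is used in \cite{CW14} and \cite[Section 3.1]{Yin16}. Our bound for $u$ is a form of the potential argument of Cao \cite{Cao} and Hamilton \cite{Hamilton}, which Yin also uses \cite[Section 4.2]{Yin16}. Closing an energy estimate with an $L^4$ interpolation inequality goes back to Ladyzhenskaya \cite{Lady}, and Struwe \cite{Struwe} treated the Ricci flow on smooth surfaces by integral estimates. Uniqueness is proved with Oleinik's test function for the porous medium equation (see \cite[Chapter 5]{Vazquez}). For Theorem \ref{thm:main3} we keep Yin's scheme of separating variables and improving the expansions of all time derivatives together. We shorten it by estimating only the size of the remainder and recovering its derivatives at the end by interpolation.

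Section \ref{sec:weak} contains the definitions, the proof of uniqueness and the classical results that we quote. Sections \ref{sec:global}, \ref{sec:higher} and \ref{sec:expansion} prove the three theorems in turn. No result about singular spaces is assumed.

To lighten the notation we treat one cone point $p$. If there are several, each local construction is made at all of them. The exponent $\alpha\in(0,1)$ is fixed, $\norm{\cdot}_m$ is the $L^m$ norm in space, and H\"older norms in space-time are the parabolic ones.

\begin{rem}
Under his stronger hypothesis, Yin shows along the way that $\partial_tu$ lies in $\mathcal V^{2,\alpha,[0,T]}$, that is, down to $t=0$. This is not part of the three theorems, and we neither use nor reprove it.
\end{rem}

\section{Weak solutions and classical estimates}\label{sec:weak}

We first define the class of solutions and show that uniqueness holds in it. We then state the facts about smooth surfaces on which the rest of the paper relies.

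\subsection{Function spaces}\label{sub:spaces}
Fix $\rho_0>0$ such that the conical chart contains $\set{\rho\leq4\rho_0}$, and let $U=S\setminus\set{\rho\leq\rho_0}$. On the model cone consider the annuli $N=\set{1/2<\rho<2}$ and $N'=\set{1/4<\rho<4}$. For $0<s\leq\rho_0$ write
\[
f^s(\rho,\theta,t)=f(s\rho,\theta,s^2t),
\]
and likewise if $f$ does not depend on $t$. A function $f$ on $S^*$ belongs to $\mathcal W^{2,\alpha}$ if
\[
\norm f_{C^{2,\alpha}(U)}+\sup_s\norm{f^s}_{C^{2,\alpha}(N)}+\|\tilde\nabla f\|_2<\infty.
\]
For a compact interval $I$, a function $f$ on $S^*\times I$ belongs to $\mathcal V^{2,\alpha,I}$ if
\begin{gather}
\norm f_{C^{2,\alpha}(U\times I)}+\sup_s\norm{f^s}_{C^{2,\alpha}(N\times s^{-2}I)}<\infty,\label{eqn:V1}\\
\sup_{t\in I}\|\tilde\nabla f(t)\|_2^2+\int_I\norm{\partial_tf}_2^2\,dt<\infty.\label{eqn:V2}
\end{gather}
Such functions are bounded. By a covering argument, the spaces do not change if $N$ is replaced by $N'$, or if dyadic annuli are used as in \cite{Yin16}.

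Choose a smooth $\zeta:\Real\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For large $j$, let $\zeta_j=\zeta(j^{-1}\log\rho)$, extended by $1$ outside the chart. Then $\zeta_j$ vanishes near $p$, equals $1$ outside $\set{\rho<e^{-j}}$, and satisfies
\begin{equation}\label{eqn:cutoff}
\|\tilde\nabla\zeta_j\|_2^2=C/j.
\end{equation}

\begin{lem}\label{lem:green}
Let $v,w\in C^2(S^*)$ have square integrable gradients. If $w$ is bounded and $\tilde\triangle v$ is integrable, then $\int_Sw\,\tilde\triangle v\,d\tilde V=-\int_S\tilde\nabla w\cdot\tilde\nabla v\,d\tilde V$.
\end{lem}

\begin{proof}
The formula holds with $\zeta_jw$ in place of $w$. Let $j\to\infty$ and use \eqref{eqn:cutoff}.
\end{proof}

\subsection{Uniqueness}

\begin{lem}\label{lem:unique}
Two solutions $u,\hat u\in\mathcal V^{2,\alpha,[0,T]}$ of \eqref{eqn:rf} with the same initial value are equal.
\end{lem}

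\begin{proof}
Put $D(t)=\int_0^te^{-r\tau}(u-\hat u)\,d\tau$. The equation says that $\partial_t(e^{-rt}e^{2u})=2e^{-rt}(\tilde\triangle u-\tilde K)$. Hence $e^{-rt}(e^{2u}-e^{2\hat u})=2\tilde\triangle D$, and in particular $\tilde\triangle D$ is bounded. Multiply by $\partial_tD$ and integrate. By Lemma \ref{lem:green} and Fubini's theorem,
\[
\int_0^T\!\!\int_Se^{-2rt}(e^{2u}-e^{2\hat u})(u-\hat u)\,d\tilde V dt
=-\int_S|\tilde\nabla D(T)|^2\,d\tilde V\leq0.
\]
The integrand on the left is positive wherever $u\neq\hat u$, and zero elsewhere.
\end{proof}

\subsection{Classical estimates}
For a smooth metric $g$ with Laplacian $\triangle$, and a smooth function $\kappa$ unrelated to the curvature of $g$, consider
\begin{equation}\label{eqn:smooth}
\partial_tu=e^{-2u}(\triangle u-\kappa)+\frac r2.
\end{equation}
This is a strictly parabolic quasilinear equation. On a closed surface it has a unique smooth solution for a short time, for any smooth initial value \cite[Chapter 15, \S7]{Taylor}.

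We use two interior estimates for bounded solutions of linear uniformly parabolic equations. The \emph{De Giorgi--Nash estimate} \cite[Chapter III, \S10]{LSU} gives a $C^{\alpha'}$ bound, for some $\alpha'>0$, if the equation has divergence form with bounded coefficients and bounded right side. The \emph{Schauder estimate} \cite[Chapter IV, \S10]{LSU} gives a $C^{l+2,\alpha}$ bound if the coefficients and the right side are bounded in $C^{l,\alpha}$. Both hold up to the initial time, locally in space, when the initial value is bounded in the corresponding H\"older norm. They have the following standard consequence.

\begin{lem}\label{lem:local}
Let $\Omega'\Subset\Omega$ be relatively compact open sets in a smooth Riemannian surface, and let $T\geq\delta>0$. Let $u$ be a locally $C^{2,\alpha}$ solution of \eqref{eqn:smooth} on $\Omega\times[0,T]$, with $\abs u+\abs r\leq C_0$.
\begin{enumerate}
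\item[(a)] $u$ is smooth for $t>0$, and each derivative is bounded on $\Omega'\times[\delta,T]$.
\item[(b)] If $\norm{u(0)}_{C^{2,\alpha}(\Omega)}\leq C_0$, then $u$ is bounded in $C^{2,\alpha}(\Omega'\times[0,T])$.
\end{enumerate}
The bounds depend only on $\Omega,\Omega',g,\kappa,C_0,\delta,\alpha$ and the order of the derivative.
\end{lem}

\begin{proof}
The function $v=e^{2u}$ solves $\partial_tv=\operatorname{div}(e^{-2u}\nabla v)+rv-2\kappa$. So the De Giorgi--Nash estimate bounds a H\"older norm of $u$, up to $t=0$ in case (b). Now regard \eqref{eqn:smooth} as a linear equation and apply the Schauder estimate repeatedly. Working on time intervals of fixed length makes the bounds independent of $T$.
\end{proof}

The next lemma is where uniform equivalence of metrics enters.

\begin{lem}\label{lem:ineq}
Let $(M,\bar g)$ be a smooth closed connected surface, and let $g$ be a smooth metric with $\Lambda^{-1}\bar g\leq g\leq\Lambda\bar g$. For a smooth function $w$ with mean $\bar w$, and with all quantities taken with respect to $g$,
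\begin{align}
\norm w_m&\leq C_m\norm w_{H^1}\qquad(1\leq m<\infty),\label{eqn:sobolev}\\
\norm w_4^4&\leq C\norm w_2^2\norm w_{H^1}^2,\label{eqn:lady}\\
\norm{w-\bar w}_\infty&\leq C\norm{\triangle w}_2.\label{eqn:sup}
\end{align}
The constants depend on $g$ only through $\Lambda$.
\end{lem}

\begin{proof}
The Sobolev inequality \eqref{eqn:sobolev}, Ladyzhenskaya's inequality \eqref{eqn:lady} and the Poincar\'e inequality hold for $\bar g$. They pass to $g$ because the norms are comparable. From
\[
\norm{w-\bar w}_2^2\leq C\norm{\nabla w}_2^2\leq C\norm{w-\bar w}_2\norm{\triangle w}_2
\]
we get $\norm{w-\bar w}_2\leq C\norm{\triangle w}_2$. By \cite[Theorem 8.17]{GT}, a solution of $\partial_i(a^{ij}\partial_jv)=F$ in a plane disc is bounded on a smaller disc by $C(\norm v_2+\norm F_2)$, where $C$ depends only on the discs and on the upper and lower ellipticity bounds. Apply this to $v=w-\bar w$ in a fixed finite atlas, with $a^{ij}=\sqrt{\det g}\,g^{ij}$ and $F=\sqrt{\det g}\,\triangle w$.
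\end{proof}

\section{Global existence}\label{sec:global}

We solve \eqref{eqn:smooth} on a smooth closed surface, with bounds that involve no derivative of the metric. Theorem \ref{thm:main1} then follows by passing to a limit.

\subsection{A priori estimates on a smooth surface}\label{sub:apriori}
Let $(M,\bar g)$, $g$ and $\Lambda$ be as in Lemma \ref{lem:ineq}, and let $\kappa$ and $\varphi$ be smooth functions on $M$. In this subsection $A$ denotes the solution of
\[
A'=rA-2\int_M\kappa\,dV,\qquad A(0)=\int_Me^{2\varphi}\,dV.
\]
We fix $T>0$ and assume that
\begin{equation}\label{eqn:H}
\norm\kappa_\infty+\norm\varphi_\infty+\norm{\nabla\varphi}_2\leq\Lambda,\qquad A\geq\Lambda^{-1}\ \text{ on }[0,T].
\end{equation}
The positive constants $c$ and $C$ depend only on $(M,\bar g)$, $\Lambda$, $r$ and $T$.

\begin{prop}\label{prop:c0}
Equation \eqref{eqn:smooth} has a smooth solution on $M\times[0,T]$ with $u(0)=\varphi$, and $\abs u\leq C$.
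\end{prop}

\begin{proof}
It is enough to prove the bound for a smooth solution on $[0,T')$ with $T'\leq T$. Indeed, such a solution then extends smoothly to $T'$ by Lemma \ref{lem:local}(a), and short time existence continues it.

Integrating $\partial_te^{2u}=2\triangle u-2\kappa+re^{2u}$ shows that $\int_Me^{2u}dV=A$. Put $\lambda(t)=A(t)^{-1}\int_M\kappa\,dV$. Then $\abs\lambda\leq C$ and $\lambda'=\lambda(2\lambda-r)$, so
\begin{equation}\label{eqn:lambda}
\partial_t(\lambda e^{2u})=2\lambda\,(\lambda e^{2u}+\triangle u-\kappa).
\end{equation}
The function $\lambda(0)e^{2\varphi}-\kappa$ has integral zero, so it equals $\triangle\psi_0$ for a smooth $\psi_0$ of mean zero. By \eqref{eqn:sup}, $\abs{\psi_0}\leq C$. Define $\psi$ by the linear ordinary differential equation
\[
\partial_t\psi=2\lambda(u+\psi),\qquad\psi(0)=\psi_0.
\]
By \eqref{eqn:lambda}, the function $E=\triangle\psi-\lambda e^{2u}+\kappa$ satisfies $\partial_tE=2\lambda E$. Since $E(0)=0$, it vanishes identically. Therefore $f=u+\psi$ solves
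\[
\partial_tf=e^{-2u}\triangle f+2\lambda f+\frac r2-\lambda,
\]
and the maximum principle gives $\abs f\leq C$. Now $\partial_t\psi=2\lambda f$ gives $\abs\psi\leq C$, and so $\abs u=\abs{f-\psi}\leq C$.
\end{proof}

Put $L=\partial_t-e^{-2u}\triangle$. For any smooth function $w$ of space and time, integration by parts gives
\[
\frac d{dt}\norm w_{H^1}^2+2\int_Me^{2u}(\partial_tw)^2\,dV=2\int_M(e^{2u}Lw+w)\,\partial_tw\,dV.
\]
Since $\abs u\leq C$, Young's inequality yields the energy inequality
\begin{equation}\label{eqn:energy}
\frac d{dt}\norm w_{H^1}^2+c\norm{\partial_tw}_2^2\leq C\left(\norm{Lw}_2^2+\norm w_2^2\right).
\end{equation}
The function $Lu=r/2-e^{-2u}\kappa$ is bounded. Taking $w=u$, we obtain
\begin{equation}\label{eqn:energy0}
\sup_{[0,T]}\norm u_{H^1}^2+\int_0^T\norm{\partial_tu}_2^2\,dt\leq C.
\end{equation}

\subsection{Solution via approximation}\label{sub:approx}

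\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $M$ be the smooth closed surface obtained from $S$ by taking $\rho e^{i\theta}$ as the chart at $p$. The smooth structure of $S^*$ is unchanged. Choose a smooth metric $\bar g$ on $M$ equal to $d\rho^2+\rho^2d\theta^2$ near $p$. It is uniformly equivalent to $\tilde g$ on $S^*$. Hence the metrics
\[
g_j=\zeta_j\tilde g+(1-\zeta_j)\bar g
\]
are smooth on $M$ and satisfy $\Lambda^{-1}\bar g\leq g_j\leq\Lambda\bar g$ with $\Lambda$ independent of $j$. On any compact subset of $S^*$ they equal $\tilde g$ for large $j$. We take $\kappa=\tilde K$, which is smooth on $M$, and note that $\int_M\kappa\,dV_{g_j}=2\pi\chi$ for large $j$.

Mollify $\zeta_ju_0\in C^{2,\alpha}(M)$ in a fixed atlas, at scales tending to zero, to get a smooth function $\varphi_j$ within $1/j$ of it in $C^1(M)$. The $\varphi_j$ are uniformly bounded, and their Dirichlet energies are bounded by \eqref{eqn:cutoff}. On each compact subset of $S^*$ they are bounded in $C^{2,\alpha}$ and converge to $u_0$. In particular, $\int_Me^{2\varphi_j}dV_{g_j}\to\int_Se^{2u_0}d\tilde V$.

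Fix $T<T_*$. The functions $A$ associated with $(g_j,\kappa,\varphi_j)$ converge uniformly on $[0,T]$ to the solution of \eqref{eqn:area}, which is positive there. So, after we enlarge $\Lambda$, condition \eqref{eqn:H} holds for all large $j$. Proposition \ref{prop:c0} gives uniformly bounded solutions $u_j$ on $M\times[0,T]$. By Lemma \ref{lem:local}, they are bounded in $C^{2,\alpha}$ on compact subsets of $S^*\times[0,T]$, and a subsequence converges there to a bounded, locally $C^{2,\alpha}$ solution $u$ of \eqref{eqn:rf} with $u(0)=u_0$. The convergence is smooth on compact subsets of $S^*\times(0,T]$.

By \eqref{eqn:energy0} and Fatou's lemma, $u$ satisfies \eqref{eqn:V2}. The rescaled function $u^s$ solves \eqref{eqn:smooth} on $N'\times[0,s^{-2}T]$, with the cone metric, with $\kappa=0$, and with $s^2r$ in place of $r$. Its supremum and the $C^{2,\alpha}(N')$ norm of its initial value are bounded independently of $s$. So Lemma \ref{lem:local}(b) gives \eqref{eqn:V1}, and $u\in\mathcal V^{2,\alpha,[0,T]}$.

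By Lemma \ref{lem:unique}, the solution is unique, and the solutions for different $T$ fit together on $[0,T_*)$. The lower bound for $T_*$ follows from \eqref{eqn:area} and $A(0)\geq e^{-2\sup\abs{u_0}}\int_Sd\tilde V$. If $r/2=2\pi\chi/A(0)$, then $A$ is constant and $T_*=\infty$.
\end{proof}

\section{Higher regularity}\label{sec:higher}

We now apply \eqref{eqn:energy} to the time derivatives, again on the smooth surface, and pass to the same limit.

\subsection{Estimates of the time derivatives}
For a smooth solution $u$ of \eqref{eqn:smooth}, write $v_k=\partial_t^ku$. Differentiating $Lv_k$ in time gives
\[
Lv_{k+1}=\partial_t(Lv_k)+2v_1(Lv_k-v_{k+1}).
\]
Starting from $Lv_0=r/2-e^{-2u}\kappa$, we find
\[
Lv_1=(r-2v_1)v_1,\qquad Lv_2=(r-6v_1)v_2+2v_1^2(r-2v_1),
\]
and by induction
\begin{equation}\label{eqn:vk}
Lv_k=(r-c_kv_1)v_k+Q_k(v_1,\dots,v_{k-1})\qquad(k\geq1).
\end{equation}
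Here $c_k$ is a constant, $Q_k$ is a polynomial depending only on $k$ and $r$, and $Q_1=0$.

\begin{prop}\label{prop:time}
For all $k\geq0$ and $0<\delta<T$, the solution of Proposition \ref{prop:c0} satisfies
\begin{gather}
\sup_{[\delta,T]}\norm{v_k}_{H^1}^2+\int_\delta^T\norm{v_{k+1}}_2^2\,dt\leq C,\label{eqn:Ik}\\
\sup_{[\delta,T]}\norm{v_k}_\infty\leq C,\label{eqn:vksup}
\end{gather}
where $C$ depends only on $k$, $\delta$, $(M,\bar g)$, $\Lambda$, $r$ and $T$.
\end{prop}

\begin{proof}
We prove \eqref{eqn:Ik} for all $\delta$ by induction on $k$. The case $k=0$ is \eqref{eqn:energy0}. Let $k\geq1$ and $\tau=\delta/2$, and put $w=(t-\tau)v_k$ on $[\tau,T]$. By \eqref{eqn:vk},
\[
Lw=v_k+(r-c_kv_1)w+(t-\tau)Q_k.
\]
By the induction hypothesis and \eqref{eqn:sobolev}, the functions $v_1,\dots,v_{k-1}$ are bounded in every $L^m$ with $m<\infty$, uniformly on $[\tau,T]$. Hence $\norm{Q_k}_2\leq C$. If $k\geq2$, the same bounds give
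\[
\norm{v_1w}_2^2\leq\norm{v_1}_4^2\norm w_4^2\leq C\norm w_{H^1}^2.
\]
If $k=1$, we use \eqref{eqn:lady} instead:
\[
\norm{v_1w}_2^2=(t-\tau)^2\norm{v_1}_4^4\leq C\norm{v_1}_2^2\norm w_{H^1}^2.
\]
In both cases \eqref{eqn:energy} shows that $y=1+\norm w_{H^1}^2$ satisfies
\[
y'+c\norm{\partial_tw}_2^2\leq C\left(1+\norm{v_k}_2^2\right)y,\qquad y(\tau)=1.
\]
The induction hypothesis bounds $\int_\tau^T\norm{v_k}_2^2\,dt$. So Gronwall's inequality bounds $y$, and integration then bounds $\int_\tau^T\norm{\partial_tw}_2^2\,dt$. Since $\partial_tw=v_k+(t-\tau)v_{k+1}$, and $t-\tau\geq\delta/2$ on $[\delta,T]$, this proves \eqref{eqn:Ik}.

Finally, we have
\begin{equation}\label{eqn:elliptic}
\triangle v_k=e^{2u}(v_{k+1}-Lv_k).
\end{equation}
By \eqref{eqn:vk}, \eqref{eqn:sobolev} and \eqref{eqn:Ik} up to order $k+1$, the right side is bounded in $L^2$ uniformly on $[\delta,T]$. The mean of $v_k$ is bounded by \eqref{eqn:Ik}. Thus \eqref{eqn:sup} gives \eqref{eqn:vksup}.
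\end{proof}

\subsection{Passing to the conical surface}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Proposition \ref{prop:time} applies uniformly to the solutions $u_j$ of Section \ref{sub:approx}. Hence, for the limit $u$, each $v_k=\partial_t^ku$ is bounded on $S^*\times[\delta,T]$ and satisfies \eqref{eqn:V2} with $I=[\delta,T]$.

We prove \eqref{eqn:V1} for $v_k$ and all $\delta$ by induction, the case $k=0$ being known. On $U$ it follows from Lemma \ref{lem:local}(a). On $N'$, equation \eqref{eqn:vk} rescales to
\[
\partial_t(v_k^s)=e^{-2u^s}\tilde\triangle(v_k^s)+\bigl(s^2r-c_k\,\partial_t(u^s)\bigr)v_k^s+s^2Q_k(v_1^s,\dots,v_{k-1}^s).
\]
By the induction hypothesis, the coefficients and the last term are bounded in $C^{0,\alpha}(N'\times s^{-2}[\delta/2,T])$, independently of $s$. The function $v_k^s$ is uniformly bounded there. The Schauder estimate therefore bounds $v_k^s$ in $C^{2,\alpha}(N\times s^{-2}[\delta,T])$, independently of $s$.
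\end{proof}

\section{Asymptotic expansion}\label{sec:expansion}

The time $t\in(0,T_*)$ is now fixed. We work near $p$ in the holomorphic coordinate $z=x+iy=e^{\sigma+i\theta}$, on a punctured disc $\set{\sigma\leq\sigma_0}$. There
\begin{equation}\label{eqn:coords}
\abs z^{2\gamma}\tilde\triangle=4\abs z^2\partial_z\partial_{\bar z}=\partial_\sigma^2+\partial_\theta^2,\qquad\rho\partial_\rho=\gamma^{-1}\partial_\sigma.
\end{equation}

\subsection{The terms of the expansion}
Let $\mathcal A$ be the algebra of real polynomials in $x$, $y$ and $\abs z^{2\gamma}$. It is spanned by the real and imaginary parts of the monomials $z^a\bar z^b\abs z^{2\gamma j}$, with integers $a,b,j\geq0$. Such a monomial is a constant multiple of $\rho^{2j+(a+b)/\gamma}e^{i(a-b)\theta}$. Taking $k=a+b$ and $l=\abs{a-b}$, we see that $\mathcal A$ is exactly the span of $\mathcal T$.

For $\mu\geq0$, let $\mathcal A_\mu$ be the set of functions of the form $P+O(\abs z^\mu)$ with $P\in\mathcal A$. No condition is put on the derivatives of the remainder.

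\begin{lem}\label{lem:algebra}
The set $\mathcal A_\mu$ is closed under sums, products and exponentiation. Every element of $\mathcal A$ equals $\tilde\triangle P$ for some $P\in\mathcal A$.
\end{lem}

\begin{proof}
Elements of $\mathcal A$ are bounded on the disc. This settles sums and products, and shows that $e^{P+O(\abs z^\mu)}=e^P+O(\abs z^\mu)$. Since $P-P(0)=O(\abs z^{\min(1,2\gamma)})$, Taylor's formula gives $e^P\in\mathcal A_\mu$. The last claim follows from
\[
\tilde\triangle\bigl(z^a\bar z^b\abs z^{2\gamma j}\bigr)=4(a+\gamma j)(b+\gamma j)\,z^a\bar z^b\abs z^{2\gamma(j-1)},
\]
because the coefficient is positive for $j\geq1$.
\end{proof}

\begin{lem}\label{lem:poisson}
Suppose that $\mu>0$ is not an integer. Let $v$ be bounded and smooth on $\set{\sigma\leq\sigma_0}$, with $(\partial_\sigma^2+\partial_\theta^2)v=O(e^{\mu\sigma})$. Then $v\in\mathcal A_\mu$.
\end{lem}

\begin{proof}
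Let $a_n(\sigma)$ be the coefficient of $\cos n\theta$ in the Fourier series of $v$. The sine coefficients are treated in the same way. Each $a_n$ is bounded, and $F_n=a_n''-n^2a_n$ satisfies $\abs{F_n}\leq Ce^{\mu\sigma}$. By smoothness, $\abs{a_n(\sigma_0)}\leq Cn^{-2}$ for $n\geq1$. Here $C$ is independent of $n$.

For $n>\mu$, the numbers $1-\mu^2/n^2$ have a positive lower bound. So there is $B$, independent of $n$, such that for every $\varepsilon>0$ the functions
\[
\phi=\pm a_n-Bn^{-2}e^{\mu\sigma}-\varepsilon e^{-n\sigma}
\]
satisfy $\phi''\geq n^2\phi$ and $\phi(\sigma_0)\leq0$. They tend to $-\infty$ as $\sigma\to-\infty$ and have no positive interior maximum, so $\phi\leq0$. Letting $\varepsilon\to0$ gives $\abs{a_n}\leq Bn^{-2}e^{\mu\sigma}$. The sum of all these modes is therefore $O(\abs z^\mu)$.

For each of the finitely many $n<\mu$, the function
\[
\int_{-\infty}^\sigma\frac{\sinh n(\sigma-\tau)}n\,F_n(\tau)\,d\tau,
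\]
with kernel $\sigma-\tau$ if $n=0$, is $O(e^{\mu\sigma})$ and solves $a''-n^2a=F_n$. It differs from $a_n$ by a bounded solution of $a''=n^2a$, that is, by a multiple of $e^{n\sigma}$. It remains to note that $e^{n\sigma}\cos n\theta=\operatorname{Re}z^n\in\mathcal A$.
\end{proof}

\subsection{Expansion of the solution}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
By Theorems \ref{thm:main1} and \ref{thm:main2}, all the functions $v_k=\partial_t^ku(t)$, $k\geq0$, lie in $\mathcal A_0$. Suppose that they all lie in $\mathcal A_\mu$. Near $p$ we have $Lv_0=r/2$, and for $k\geq1$ the function $Lv_k$ is a polynomial in $v_1,\dots,v_k$. So \eqref{eqn:elliptic} and Lemma \ref{lem:algebra} show that $\tilde\triangle v_k\in\mathcal A_\mu$, and that there is $P_k\in\mathcal A$ with $\tilde\triangle(v_k-P_k)=O(\abs z^\mu)$. By \eqref{eqn:coords},
\[
(\partial_\sigma^2+\partial_\theta^2)(v_k-P_k)=O\bigl(e^{(\mu+2\gamma)\sigma}\bigr).
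\]
Choose a noninteger $\mu'\in(\mu+\gamma,\mu+2\gamma)$. Lemma \ref{lem:poisson} gives $v_k\in\mathcal A_{\mu'}$ for all $k$. Repeating this step, we find that $u(t)\in\mathcal A_\mu$ for every $\mu$.

Choose $P\in\mathcal A$ with $h=u(t)-P=O(\rho^{2q})$. Every derivative of $P$ in $(\sigma,\theta)$ is bounded. The same is true of $u(t)$, by Lemma \ref{lem:local}(a) applied to $u^s$ at the time $s^{-2}t\geq\rho_0^{-2}t$. On each cylinder $[\sigma-1,\sigma]\times S^1$ we have the interpolation inequality
\[
\norm h_{C^m}\leq C_m\norm h_{C^0}^{1/2}\norm h_{C^{2m}}^{1/2}.
\]
It shows that every derivative of $h$ in $(\sigma,\theta)$ is $O(\rho^q)$. Now write $P$ as a linear combination of elements of $\mathcal T$. The terms outside $\mathcal T^q$ are also $O(\rho^q)$, together with all their derivatives in $(\sigma,\theta)$. Adding them to $h$ gives the remainder $R$.
\end{proof}

\begin{thebibliography}{99}

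\bibitem{Cao}
H.-D. Cao.
Deformation of K\"ahler metrics to K\"ahler--Einstein metrics on compact K\"ahler manifolds.
\emph{Invent. Math.}, 81:359--372, 1985.

\bibitem{CW14}
X.~Chen and Y.~Wang.
On the long time behaviour of the conical K\"ahler--Ricci flows.
arXiv:1402.6689, 2014.

\bibitem{CW15}
X.~Chen and Y.~Wang.
Bessel functions, heat kernel and the conical K\"ahler--Ricci flow.
\emph{J. Funct. Anal.}, 269(2):551--632, 2015.

\bibitem{FR}
M.~Flaim and A.~Royo Abrego.
Ricci flow from Reshetnyak surfaces.
arXiv:2612.02291, 2026.

\bibitem{GT}
D.~Gilbarg and N.~Trudinger.
\emph{Elliptic partial differential equations of second order}.
Springer, second edition, 1983.

\bibitem{Hamilton}
R.~Hamilton.
The Ricci flow on surfaces.
\emph{Contemp. Math.}, 71:237--262, 1988.

\bibitem{Lady}
O.~A. Ladyzhenskaya.
Solution ``in the large'' of the nonstationary boundary value problem for the Navier--Stokes system with two space variables.
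\emph{Comm. Pure Appl. Math.}, 12:427--433, 1959.

\bibitem{LSU}
O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva.
\emph{Linear and quasilinear equations of parabolic type}.
Translations of Mathematical Monographs 23, American Mathematical Society, 1968.

\bibitem{LZ}
J.~Liu and X.~Zhang.
The conical K\"ahler--Ricci flow with weak initial data on Fano manifold.
arXiv:1601.00060, 2016.

\bibitem{MRS}
R.~Mazzeo, Y.~Rubinstein, and N.~Sesum.
Ricci flow on surfaces with conic singularities.
\emph{Anal. PDE}, 8(4):839--882, 2015.

\bibitem{PSSW}
D.~H. Phong, J.~Song, J.~Sturm, and X.~Wang.
The Ricci flow on the sphere with marked points.
arXiv:1407.1118, 2014.

\bibitem{Ramos}
D.~Ramos.
Smoothening cone points with Ricci flow.
\emph{Bull. Soc. Math. France}, 143(4):619--633, 2015.

\bibitem{Struwe}
M.~Struwe.
Curvature flows on surfaces.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 1(2):247--274, 2002.

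\bibitem{Taylor}
M.~E. Taylor.
\emph{Partial differential equations III: Nonlinear equations}.
Springer, second edition, 2011.

\bibitem{Topping}
P.~Topping.
Ricci flow compactness via pseudolocality, and flows with incomplete initial metrics.
\emph{J. Eur. Math. Soc.}, 12(6):1429--1451, 2010.

\bibitem{Vazquez}
J.~L. V\'azquez.
\emph{The porous medium equation: Mathematical theory}.
Oxford University Press, 2007.

\bibitem{Wang}
Y.~Wang.
Smooth approximations of the conical K\"ahler--Ricci flows.
arXiv:1401.5040, 2014.

\bibitem{Yin10}
H.~Yin.
Ricci flow on surfaces with conical singularities.
\emph{J. Geom. Anal.}, 20(4):970--995, 2010.

\bibitem{Yin13}
H.~Yin.
Ricci flow on surfaces with conical singularities, II.
arXiv:1305.4355, 2013.

\bibitem{Yin16}
H.~Yin.
Analysis aspects of Ricci flow on conical surfaces.
arXiv:1605.08836, 2016.

\end{thebibliography}

\end{document}
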